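\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[The degree distribution determines the diameter]{The degree distribution determines the diameter\\ of a degree-driven tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A growing tree is degree-driven if the rule for attaching new vertices looks only at degrees. The rule may depend arbitrarily on time and on the whole history of the degree counts. We prove that the height and diameter of such a tree, divided by $\log n$, converge almost surely to constants given by an explicit formula in the limiting degree distribution. Apart from degenerate distributions, nothing is assumed except that this limit exists, and condensation is allowed. The result covers preferential and uniform attachment under every rank-based choice rule, and proves the diameter conjecture of Malyshkin and Paquette. For their max-choice tree we find the diameter up to a tight error for every number $d$ of choices. There is a transition between $d=3$ and $d=4$, where a $\log\log n$ correction disappears.
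\end{abstract}

\maketitle

\section{Introduction}

The random recursive tree has height $(e+o(1))\log n$, and the preferential attachment tree has height $(1.79\ldots+o(1))\log n$ \cite{Dev,Pit}. The standard route to such results is to embed the tree in a continuous-time branching process and apply Kingman's theorem on first birth times \cite{Kin}. This works when each vertex is chosen with probability proportional to a fixed function of its own degree, under a Malthusian condition (see \cite{BG,Bha,RTV,Mon}). For weighted recursive trees and affine preferential attachment, Pain and S\'enizergues \cite{PS} found the height and diameter up to a tight error. Mehrabian \cite{Meh} obtained logarithmic upper bounds in many other models by coupling them with recursive trees.

Adding choice destroys the embedding. If a new vertex samples several candidates and selects one by comparing their degrees, then the growth rate of each vertex depends on the degrees of all the others. The degrees in these models are studied in \cite{DKM,MP15,KR,MP,HJ}. Malyshkin and Paquette \cite{MP} showed that taking the largest of $d$ preferential samples creates a vertex of degree about $4n/\log n$ if $d=2$, and of linear degree if $d\ge3$. They conjectured that the diameter is nevertheless of order $\log n$.

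We show that the rule does not have to be analyzed at all: once the limiting degree distribution is known, so is the diameter.

Start from a tree $P_{n_0}$ on $\{0,\dots,n_0\}$, where $n_0\geq1$. For $n>n_0$, form $P_n$ by joining a new vertex $n$ to a vertex $Y_n$ of $P_{n-1}$, and let $D_n$ be the degree of $Y_n$ in $P_{n-1}$. The process is \emph{degree-driven} if, for some functions $\phi_n$,
\[
\Pr[Y_n=v\mid P_{n_0},\dots,P_{n-1}]=\phi_n(\deg v;\,D_{n_0+1},\dots,D_{n-1}).
\]
Let $H_n$ be the height of $P_n$, rooted at $0$, and let $N_k(n)$ be its number of vertices of degree $k$.

If $N_k(n)/n\to p_k$ for all $k$, then $p=(p_k)$ is a probability distribution with mean at most $2$. When the mean is less than $2$, a positive fraction of the edges goes to vertices of diverging degree, and one speaks of \emph{condensation}. Call $p$ \emph{admissible} if $p_1>0$ and $p$ has either mean $2$ or infinite support. (The condition $p_1>0$ only excludes the point mass at $2$.) For admissible $p$, put $q_k=\sum_{j\ge k}p_j$ and, with $0/0=0$,
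\begin{equation}\label{eq:gamma}
m(\theta)=\sum_{a\ge1}\prod_{k=1}^a\frac{q_{k+1}}{q_{k+1}+\theta p_k},
\qquad
\gamma=\max_{\theta\ge1}\frac{-\log m(\theta)}{\theta}.
\end{equation}
We write $\rho=m(1)=\sum_k kp_k-1\in(0,1]$. On $[1,\infty)$ the function $m$ is strictly decreasing, strictly log-convex, and at least $q_2/(q_2+\theta p_1)$. So $0<\gamma<\infty$, and the maximum is attained at a unique point $\theta_*\ge1$.

\begin{theorem}\label{thm:main}
Let $(P_n)$ be degree-driven. Almost surely on the event that the degree frequencies converge to an admissible, possibly random, distribution $p$,
\[
\lim_{n\to\infty}\frac{H_n}{\log n}=\frac1\gamma,
\qquad
\lim_{n\to\infty}\frac{\diam(P_n)}{\log n}=\frac2\gamma .
\]
\end{theorem}

No rate of convergence is assumed, and nothing is assumed about the vertices that carry the condensate.

For models with choice we can be much more precise. Fix $\alpha\in[0,1)$, an integer $d\ge1$ and a probability vector $(\xi_1,\dots,\xi_d)$, and start from a single edge. At each step sample $d$ vertices independently, with probabilities proportional to $w(\deg v)$, where $w(k)=1+\alpha(k-2)$. Order the samples by increasing degree, breaking ties uniformly, and attach to the $s$-th with probability $\xi_s$. We call this a \emph{choice tree}. Sampling is uniform for $\alpha=0$ and proportional to degree for $\alpha=1/2$. Every choice tree has a deterministic limit $p$ with full support, given by a simple recursion (Proposition~\ref{prop:degrees}), so Theorem~\ref{thm:main} applies.

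\begin{theorem}\label{thm:choice}
Consider a choice tree with $\theta_*>1$, which is automatic when there is no condensation. Put
\[
b_n=\frac1\gamma\Big(\log n-\frac{3}{2\theta_*}\log\log n\Big).
\]
Then $H_n-b_n$ and $\diam(P_n)-2b_n$ are tight. Moreover, there is a random variable $Z\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\ \sup_{h\ge1}\Big|\Pr[H_n<h]-\E\exp\big(-Z\,n^{\theta_*}m(\theta_*)^h\,h^{-3/2}\big)\Big|=0 .
\]
\end{theorem}

The \emph{max-choice tree} of \cite{MP} is the case $\alpha=1/2$, $\xi_d=1$. For $d\ge3$, let $x_*\in(0,1)$ solve $1-(1-x/2)^d=x$. By \cite[Theorem 1.1]{MP}, the maximum degree divided by $n$ converges almost surely to $x_*$.

\begin{theorem}\label{thm:max}
Consider the max-choice tree.
\begin{enumerate}
\item If $d\in\{2,3\}$, then $\theta_*>1$, so Theorem~\ref{thm:choice} applies.
\item If $d\ge4$, then $\theta_*=1$ and $\gamma=-\log(1-x_*)$, and $H_n-\gamma^{-1}\log n$ is tight. Let $\Gamma_1<\Gamma_2$ be the first two points of a unit Poisson process on $(0,\infty)$. There is a constant $\kappa>0$ such that the total variation distance between the laws of
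\[
\diam(P_n)\qquad\text{and}\qquad
\Big\lfloor\frac{\log(\kappa n/\Gamma_1)}{\gamma}\Big\rfloor+\Big\lfloor\frac{\log(\kappa n/\Gamma_2)}{\gamma}\Big\rfloor
\]
tends to $0$.
\end{enumerate}
\end{theorem}

\subsection*{Proof approach and organization}

To prove Theorem~\ref{thm:main} we condition on the entire sequence $(D_n)$. The rule then disappears, and each step picks a uniform vertex of a prescribed degree. In logarithmic time, a vertex of degree $k$ is picked at a rate close to $q_{k+1}/p_k$. For a fixed attachment function this identity is known: it follows from \cite{RTV} and underlies the estimator of \cite{GVCH}. In that setting \eqref{eq:gamma} reduces to Kingman's formula.

The first difficulty is that $p$ says nothing about how vertices of very large degree are treated. In Section~\ref{sec:apriori} we control them using only the exchangeability of vertices of equal degree. The second is that subtrees are dependent, with no rate of decorrelation. In Section~\ref{sec:main} we replace independence by a martingale variance bound and prove Theorem~\ref{thm:main}.

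Section~\ref{sec:degrees} gives a polynomial rate of convergence for the degrees of choice trees. Section~\ref{sec:coupling} uses it to couple a choice tree with a branching random walk, so that their increments agree exactly along all the paths that matter. In Section~\ref{sec:brw} we deduce Theorem~\ref{thm:choice} from A\"id\'ekon's theorem on the minimum of a branching random walk \cite{Aid}. Section~\ref{sec:max} proves Theorem~\ref{thm:max}.

\section{Discussion}

Table~\ref{tab} summarizes the max-choice tree. The maximum degree becomes linear at $d=3$, but the diameter changes behavior only at $d=4$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$d$ & maximum degree & $\theta_*$ & $\lim\diam(P_n)/\log n$ & $\log\log n$ term\\ \hline
$1$ & $\Theta(n^{1/2})$ & $>1$ & $\approx3.59$ & yes\\
$2$ & $\sim4n/\log n$ & $>1$ & $\approx2.16$ & yes\\
$3$ & $\sim x_*n$ & $>1$ & $\approx1.32$ & yes\\
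$\ge4$ & $\sim x_*n$ & $1$ & $-2/\log(1-x_*)$ & no
\end{tabular}
\medskip
\caption{The max-choice tree. The first row and the maximum degrees were known (see \cite{Pit,PS,MP}). The decimals are numerical evaluations of \eqref{eq:gamma} and are not used in the proofs.}
\label{tab}
\end{table}

The transition comes from the constraint $\theta\ge1$ in \eqref{eq:gamma}. When $\theta_*>1$, the deepest vertices lie on lines of descent that have been growing since the beginning. For $d\ge4$ it is cheaper for a long line to start late, from one of the many children of the hub.

Theorem~\ref{thm:choice} covers min-choice for every $\alpha$, and every rank rule with uniform sampling, since in these cases $\rho=1$ by Proposition~\ref{prop:degrees}.

Admissibility cannot be dropped from Theorem~\ref{thm:main}. Let $(D_n)$ repeat the block $1,2,\dots,K$, with $K\ge2$. Then $p_1=1-1/K$ and $p_{K+1}=1/K$, so $m(\theta)\ge1/\theta$ for $\theta\geq1$, and $\lim H_n/\log n\ge e$. If $K$ is increased at sufficiently sparse times, then $p$ is the point mass at $1$ and $\limsup H_n/\log n\ge e$. A growing star has the same $p$ and bounded height.

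Several questions remain. For rank rules with $\theta_*=1$ other than max-choice, we obtain only the first order. Malyshkin and Paquette also suggest that breaking ties by eccentricity gives a diameter of order $\log\log n$. That rule is not degree-driven, and we do not treat it. Finally, one may ask whether an analogue of Theorem~\ref{thm:main} holds when each new vertex brings several edges.

\section{\emph{A priori} estimates}\label{sec:apriori}

The sequence $(D_n)$ determines all the counts $N_k(n)$, and two finite histories with the same values of $D$ have the same probability. Hence, conditionally on the whole sequence $(D_n)$ and on the past, $Y_n$ is uniform among the vertices of degree $D_n$ in $P_{n-1}$. In this section and the next we may therefore assume that \emph{$(D_n)$ is deterministic}, with an admissible limit $p$. Let $\F_i$ be the history up to time $i$. Given $\F_i$, the law of the subtree grown from a vertex after time $i$ depends only on $i$ and on the current degree of that vertex.

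Put $\lambda_k=q_{k+1}/p_k\in[0,\infty]$. Admissibility gives $0<\lambda_1<\infty$. With independent standard exponential variables $E_k$, let
\[
\sigma_a=\sum_{k=1}^aE_k/\lambda_k\in(0,\infty],
\qquad\text{so that}\qquad
m(\theta)=\sum_{a\ge1}\E e^{-\theta\sigma_a}.
\]
Let $v$ be a leaf of $P_i$, and let $J_1<J_2<\cdots$ be the times after $i$ at which $v$ is chosen. We set $J_a=\infty$ if $v$ is chosen fewer than $a$ times.

\begin{lemma}\label{lem:local}
For each $a$, $\log(J_a/i)$ converges in law in $[0,\infty]$ to $\sigma_a$ as $i\to\infty$.
\end{lemma}

\begin{proof}
The steps with $D_l=k$ are exactly those that increase the number of vertices of degree greater than $k$. So there are $(q_{k+1}+o(1))n$ of them up to time $n$. For $t>0$, a vertex of degree $k$ at time $i$ is not chosen up to time $e^ti$ with probability
\[
\prod_{i<l\le e^ti,\ D_l=k}\Big(1-\frac1{N_k(l-1)}\Big).
\]
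If $p_k>0$, this tends to $e^{-\lambda_kt}$. If $p_k=0<q_{k+1}$, there are linearly many factors and $N_k=o(i)$, so it tends to $0=e^{-\lambda_kt}$. Degrees with $q_k=0$ need not be considered, since then $\sigma_{k-1}=\infty$. Now apply the Markov property at $J_1,J_2,\dots$.
\end{proof}

\begin{lemma}\label{lem:mean}
For every $\theta>1$, $\ \limsup_{i\to\infty}\E\sum_{a\ge1}(i/J_a)^\theta\le m(\theta)$.
\end{lemma}

\begin{proof}
The $N_1(i)$ leaves of $P_i$ play the same role, so $\E\#\{a:J_a\le Ai\}\le Ai/N_1(i)$ for all $A\ge1$. Summing over dyadic ranges, the terms with $J_a>Ai$ contribute at most $CA^{1-\theta}$. By Lemma~\ref{lem:local}, the terms with $a\le K$ contribute at most $m(\theta)+o(1)$. It remains to show that, for fixed $A$,
\[
R_K:=\limsup_{i\to\infty}\E\#\{a>K:J_a\le Ai\}\qquad\text{satisfies}\qquad\inf_KR_K=0 .
\]

Suppose that $p$ has mean $2$. The steps with $D_l>K$ have density $1-\sum_{k\le K}q_{k+1}$, which tends to $0$ as $K\to\infty$. By the symmetry between leaves, $R_K$ is at most $A/p_1$ times this density.

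Suppose instead that $p$ has infinite support, and take $K\ge2$ with $p_K>0$. For $l\in(i,Ai]$ with $D_l=K$, let $e_l$ be the expected number of times that $Y_l$ is chosen in $(l,Ai]$. This is also its conditional expectation given $\F_l$. These vertices $Y_l$ are distinct, so $\sum_le_l\le Ai$. Thus
\[
\E\#\{a>K:J_a\le Ai\}=\sum_l\Pr[J_K=l]\,e_l\le Ai\,\frac{\Pr[J_{K-1}\le Ai]}{\min_{l\ge i}N_K(l)} .
\]
Put $\eta_k=p_k/q_k<1$ and $\Phi_K=\prod_{k<K}(1+2\eta_k)$. Then $q_K=\prod_{k<K}(1-\eta_k)$ and $\E e^{-3\sigma_{K-1}}=q_K/\Phi_K$. Lemma~\ref{lem:local} and Markov's inequality give
\[
R_K\le\frac{A^4q_K}{p_K\Phi_K}=\frac{2A^4}{\Phi_{K+1}-\Phi_K}.
\]
So it suffices that the increments $\Phi_{K+1}-\Phi_K=2\eta_K\Phi_K$ be unbounded. Suppose they are bounded. Then $\Phi_K=O(K)$. Since $q_K\to0$, we have $\sum\eta_k=\infty$, so $\Phi_K\to\infty$ and therefore $\eta_K\to0$. As $(1-\eta)(1+2\eta)\ge1$ for $0\le\eta\le1/2$, the product $q_K\Phi_K$ is bounded away from $0$. Hence $q_K\ge c/K$, contradicting $\sum q_K\le2$.
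\end{proof}

\section{Height and diameter of degree-driven trees}\label{sec:main}

The lower bound is built from blocks of $L$ generations. For $\mathbf a=(a_1,\dots,a_L)$, let $S_{\mathbf a}$ be a sum of independent copies of $\sigma_{a_1},\dots,\sigma_{a_L}$.

\begin{lemma}\label{lem:tilt}
For every $\eps>0$ there are integers $K,L$ and a number $t>0$ such that $\beta:=e^{t-(\gamma+\eps)L}<1$ and
\begin{equation}\label{eq:tilt}
\sum_{\mathbf a\in\{1,\dots,K\}^L}\E\big[\one\{S_{\mathbf a}<t\}\,e^{-\lambda_1(t-S_{\mathbf a})}\big]>2\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_K(\theta)=\sum_{a\le K}\E e^{-\theta\sigma_a}$, and define $\gamma_K$ from $m_K$ as in \eqref{eq:gamma}. Since $m_K(\theta)\ge\lambda_1/(\lambda_1+\theta)$, the maxima are attained in a fixed compact set, and Dini's theorem gives $\gamma_K\downarrow\gamma$. Fix $K$ with $\gamma_K<\gamma+\eps/2$. Let $\theta$ attain $\gamma_K$, and put $\mu=-m_K'(\theta)/m_K(\theta)$. The derivative of $-\theta^{-1}\log m_K(\theta)$ at this point is $(\mu-\gamma_K)/\theta$. It is at most $0$, and it vanishes if $\theta>1$. In either case
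\[
\mu\le\gamma_K,\qquad\theta(\mu-\gamma_K)=\mu-\gamma_K .
\]
The probability measure $m_K(\theta)^{-1}\sum_{a\le K}e^{-\theta s}\Pr[\sigma_a\in ds]$ has mean $\mu$. Take $t=(\mu+\delta)L$, and keep only the event $|S_{\mathbf a}-\mu L|<\delta L$ in \eqref{eq:tilt}. By the law of large numbers for this measure, for large $L$ the sum is at least
\[
\tfrac12m_K(\theta)^Le^{\theta(\mu-\delta)L-2\lambda_1\delta L}
=\tfrac12e^{t-\gamma_KL-(1+\theta+2\lambda_1)\delta L}.
\]
Choose $\delta>0$ with $(1+\theta+2\lambda_1)\delta<\eps/2$, and then take $L$ large.
\end{proof}

Fix these parameters. Let $i<i'$, and let $U$ be a nonempty $\F_i$-measurable set of non-root leaves of $P_i$. Mark the vertices of $U$ and give them level $0$. Recursively, mark the first $K$ children of each marked vertex of level $\ell<L$ and give them level $\ell+1$. Let $U'$ be the set of marked vertices of level $L$ that are leaves of $P_{i'}$.

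\begin{lemma}\label{lem:block}
There is a constant $C$ such that, if $i$ is large and $|i'-e^ti|\le e^t$,
\[
\Pr\big[\,|U'|<\beta|U|\ \big|\ \F_i\big]\le C/|U| .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} successively along each of the $K^L$ marked lines below a vertex of $U$, and then to the first child of the last vertex on the line. By \eqref{eq:tilt}, $\E[|U'|\mid\F_i]\ge2\beta|U|$ for large $i$. By Chebyshev's inequality, it suffices to bound the conditional variance by $C|U|$.

Let $u$ be a marked vertex with level $\ell$ and degree $k$ at time $j\in[i,i']$. Consider $u$ together with the subtrees of the children it acquires after time $j$. Given $\F_j$, the expected number of elements of $U'$ among these vertices is a deterministic number $f_j(\ell,k)\in[0,K^L]$, which vanishes for $k>K$. Hence
\[
X_j:=\E\big[|U'|\mid\F_j\big]=\sum_{u\in P_j\text{ marked}}f_j(\ell_u,\deg_ju).
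\]
Compare $X_{j+1}$ with the $\F_j$-measurable sum obtained by replacing $f_j$ by $f_{j+1}$ on the right. They are equal unless $Y_{j+1}$ is marked and $D_{j+1}\le K$, and then they differ by at most $2K^L$. There are at most $(L+1)K^L|U|$ marked vertices, so there are at most $(L+1)K^{L+1}|U|$ such steps. Summing the conditional variances of the martingale increments gives
\[
\operatorname{Var}\big(|U'|\mid\F_i\big)\le4(L+1)K^{3L+1}|U| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\diam(P_n)\le2H_n$, it is enough to bound the height from above and the diameter from below.

Fix $\theta>1$ and $\bar m\in(m(\theta),1)$. Choose $i_0$ so that the expectation in Lemma~\ref{lem:mean} is at most $\bar m$ for $i\ge i_0$. Let $\Sigma_h$ be the sum of $j^{-\theta}$ over all vertices $j$ at distance $h$ from $P_{i_0}$. Then $\Sigma_1\le\sum_{j\ge1}j^{-\theta}$. Conditioning on $\F_j$ in the term for each vertex $j$ gives $\E\Sigma_{h+1}\le\bar m\,\E\Sigma_h$. So
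\[
\Pr[H_n\ge i_0+h]\le\Pr[\Sigma_h\ge n^{-\theta}]\le Cn^\theta\bar m^h .
\]
The Borel--Cantelli lemma along powers of $2$, together with monotonicity, shows that $\limsup H_n/\log n\le\theta/\log(1/\bar m)$ almost surely. Let $\bar m\downarrow m(\theta)$ and optimize over $\theta>1$. Since $m$ is continuous on $[1,\infty)$, this gives $\limsup H_n/\log n\le1/\gamma$.

For the lower bound, fix $\eps\in(0,1)$ and the parameters of Lemma~\ref{lem:tilt}. Put
\[
R=\Big\lfloor\frac{(1-\eps)\log n}{(\gamma+\eps)L}\Big\rfloor,
\qquad i_r=\lfloor ne^{-(R-r)t}\rfloor\quad(0\le r\le R).
\]
Then $i_0\beta^R\ge n^\eps/2$. Take a set $U_0$ of at least $p_1i_0/3$ non-root leaves of $P_{i_0}$, and define $U_{r+1}=U_r'$ using the times $i_r,i_{r+1}$. As long as $|U_r|\ge\beta^r|U_0|$, we have $|U_r|\ge p_1n^\eps/6$. By Lemma~\ref{lem:block}, $U_R$ is therefore nonempty with probability $1-O(n^{-\eps}\log n)$.

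Apply this to two disjoint choices of $U_0$. With probability $1-O(n^{-\eps}\log n)$, two distinct leaves of $P_{i_0}$ have descendants $RL$ generations below them in $P_n$, and so $\diam(P_n)\ge2RL$. Use the Borel--Cantelli lemma along powers of $2$ again, and let $\eps\to0$.
\end{proof}

\section{Degrees in choice trees}\label{sec:degrees}

From now on $(P_n)$ is a choice tree, and we no longer condition on $(D_n)$. The total weight of $P_n$ is $\omega_n=n+1-2\alpha$. Define
\[
F_n(k)=\frac1{\omega_n}\sum_{j\le k}w(j)N_j(n),
\qquad
G(y)=\sum_{s=1}^d\xi_s\Pr[\operatorname{Binom}(d,y)\ge s].
\]
The polynomial $G$ increases strictly from $0$ to $1$ on $[0,1]$, with $G'\le d$. Its divided difference $G[x,y]=\int_0^1G'(x+s(y-x))\,ds$ is Lipschitz on $[0,1]^2$. Given $P_n$, the event $D_{n+1}\le k$ has probability $G(F_n(k))$. So a given vertex of degree $k$ is chosen with probability $\lambda_{n,k}/n$, where
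\begin{equation}\label{eq:rates}
\lambda_{n,k}=\frac n{\omega_n}\,w(k)\,G[F_n(k-1),F_n(k)]\le\Lambda k
\end{equation}
for a constant $\Lambda$. The limit below is known for the rules treated in \cite{MP15,HJ}. What we need in addition is the uniform rate \eqref{eq:speed}.

\begin{proposition}\label{prop:degrees}
Let $y_\infty$ be the smallest solution of $y=1-\alpha+\alpha G(y)$ in $[0,1]$. The recursion
\begin{equation}\label{eq:rec}
y_0=0,\qquad y_k+w(k)G(y_k)=w(1)+w(k+1)G(y_{k-1})
\end{equation}
defines a sequence that increases strictly to $y_\infty$. Almost surely, $N_k(n)/n\to p_k=(y_k-y_{k-1})/w(k)$ for all $k$. For this distribution,
\[
\lambda_k=w(k)G[y_{k-1},y_k],\qquad\rho=G(y_\infty),\qquad\lim_{k\to\infty}\lambda_k/k\le1 .
\]
Moreover, almost surely,
\begin{equation}\label{eq:speed}
\sup_{n,k\ge1}n^{1/3}k^{-5}|\lambda_{n,k}-\lambda_k|<\infty .
\end{equation}
\end{proposition}

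\begin{proof}
Suppose $y_{k-1}<y_\infty$. The increasing function $y+w(k)G(y)$ is smaller than the right side of \eqref{eq:rec} at $y_{k-1}$ and larger at $y_\infty$. So $y_k$ exists and lies strictly between them. Rewrite \eqref{eq:rec} as
\[
w(k)\big(G(y_k)-G(y_{k-1})\big)=1-\alpha+\alpha G(y_{k-1})-y_k .
\]
The right side converges. The differences on the left are summable and $w(k)\le k$, so the limit is $0$. Thus $y_k\to y_\infty$.

At step $n+1$, $\omega_nF_n(k)$ changes by $w(1)+\alpha\one\{D_{n+1}<k\}-w(k)\one\{D_{n+1}=k\}$. The conditional mean of this change is
\[
w(1)+w(k+1)G(F_n(k-1))-w(k)G(F_n(k)).
\]
For $k\ge1$ set
\[
u_n(k)=\frac{\omega_n(F_n(k)-y_k)}{w(k)w(k+1)},\qquad a_{n,k}=\frac{w(k)\,G[F_n(k),y_k]}{\omega_n},
\]
and set $u_n(0)=a_{n,0}=0$. Subtracting \eqref{eq:rec} gives
\[
u_{n+1}(k)=(1-a_{n,k})u_n(k)+a_{n,k-1}u_n(k-1)+X_{n+1}(k)-X_n(k),
\]
where $X_n(k)$ is a martingale started at $0$ with increments bounded by $1/w(1)$. By Azuma's inequality and the Borel--Cantelli lemma, there is a finite random $\Xi\ge1$ with $|X_n(k)|\le\Xi n^{2/3}$ for all $k\le n$.

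Fix $K$ and put $r_n=\sum_{k\le K}|u_n(k)-X_n(k)|$. For $n\ge2dK$ and $k\le K$ we have $0\le a_{n,k}\le2dK/n\le1$. The linear part of the recursion then does not increase the $\ell^1$ norm, so
\[
r_{n+1}\le r_n+2\sum_{k\le K}a_{n,k}|X_n(k)|\le r_n+4dK^2\Xi n^{-1/3}.
\]
Since $r_{2dK}\le CK^2$, we obtain $|u_n(K)|\le C\Xi K^2n^{2/3}$, and hence
\[
|F_n(K)-y_K|\le C\Xi K^4n^{-1/3}.
\]
For $n<2dK$ this bound is trivial.

The formula for $p_k$ follows. Counting the steps with $D_n=k$ and using the law of large numbers for martingales gives $q_{k+1}=G(y_k)-G(y_{k-1})$. This yields the formulas for $\lambda_k$ and $\rho$, and \eqref{eq:speed} then follows from \eqref{eq:rates}. Finally, $\lambda_k/k\to\alpha G'(y_\infty)$. This is at most $1$, because $1-\alpha+\alpha G(y)-y$ is positive to the left of its zero $y_\infty$.
\end{proof}

\section{Comparison with a branching random walk}\label{sec:coupling}

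Relabel the vertices genealogically. The two initial vertices are $0$ and $1$, and the $a$-th vertex to attach to $v$ is its child $va$. The words \emph{child} and \emph{descendant} now refer to these labels, and $|v|$ is the distance from $v$ to $0$.

Give each label $v$ an independent unit Poisson process $\Pi_v$ on $(0,\infty)^2$. We build the tree in continuous time, with birth times $\tau_v$ and $\tau_0=\tau_1=0$. A point $(s,z)\in\Pi_v$ produces a child of $v$ at time $\tau_v+s$ if $z\le\lambda_{n,k}$, where $n$ is the current number of edges and $k$ is the current degree of $v$. The jump chain is $(P_n)$. The total rate is $n$, so the number of edges $n(t)$ is a Yule process, and $e^{-t}n(t)\to W\in(0,\infty)$ almost surely. Thus $P_n$ appears at time
\begin{equation}\label{eq:clock}
t_n=\log n-\log W+o(1).
\end{equation}
Every $\tau_v$ is finite, since $\lambda_{n,k}\to\lambda_k>0$. Let $\F_t$ now be generated by the parts of the Poisson processes examined up to time $t$.

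Read the same process $\Pi_v$ with $\lambda_k$ in place of $\lambda_{n,k}$. This gives \emph{ideal} ages $(\sigma_{v,a})_{a\ge1}$, which are independent copies of $(\sigma_a)_{a\ge1}$ as $v$ varies. If $z$ is a descendant of $v$, let $S_{v,z}$ be the sum of the ideal ages along the path from $v$ to $z$. Let $M_v(\ell)$ be the minimum of $S_{v,z}$ over the descendants $\ell$ generations below $v$, with $M_v(0)=0$. We drop $v$ when only the law matters. Bounding a maximum by a sum gives
\begin{equation}\label{eq:first}
\E e^{-\theta M(\ell)}\le m(\theta)^\ell .
\end{equation}

Call $x=va$ \emph{faulty} if $\tau_x\ne\tau_v+\sigma_{v,a}$, and put $\hat\tau_x=\min(\tau_x,\tau_v+\sigma_{v,a})$.

\begin{lemma}\label{lem:path}
Let $z$ be a descendant of $u$. Suppose that $\tau_z$ and $\tau_u+S_{u,z}$ differ, and that one of them is less than $s$. Then some faulty $x\ne u$ on the path from $u$ to $z$ satisfies $\hat\tau_x+M_x(|z|-|x|)<s$.
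\end{lemma}

\begin{proof}
If $\tau_z<s$, take the last faulty vertex on the path. Otherwise take the first one after $u$.
\end{proof}

For a large constant $B$, let $\zeta$ be the first time at which one of the conditions
\begin{equation}\label{eq:zeta}
\frac{e^t}B<n<Be^t,\qquad N_1(n)\ge\frac nB,\qquad|\lambda_{n,k}-\lambda_k|\le Bk^5n^{-1/3}\ \text{ for all }k
\end{equation}
fails, where $n=n(t)$. By Proposition~\ref{prop:degrees}, $\Pr[\zeta=\infty]\to1$ as $B\to\infty$. Constants may depend on $B$. Let $\mathcal E$ be the set of faulty $x$ with $\tau_x<\zeta$.

The times $\tau_x,\hat\tau_x$ and the events $\{\tau_x<\zeta\}$, $\{x\in\mathcal E\}$ do not involve the Poisson processes of $x$ and its descendants. They are therefore independent of $M_x$, a fact we use repeatedly.

\begin{lemma}\label{lem:fault}
Let $\theta_0>1$. There are $c,C>0$ such that, for all $\theta\ge\theta_0$ and all $v$, on the event $\{\tau_v<\zeta\}$,
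\[
\E\Big[\sum_{a:\,va\in\mathcal E}e^{-\theta(\hat\tau_{va}-\tau_v)}\ \Big|\ \F_{\tau_v}\Big]\le Ce^{-c\tau_v}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_{\tau_v}$ and write $t=\tau_v$. At time $t$ the vertex $v$ is a leaf. By the symmetry between leaves, its expected number of children by age $s$ is at most $n(t)e^s/N_1(n(t))\le Be^s$. So for $\theta_1\in(1,\theta_0)$,
\begin{equation}\label{eq:tail}
\E\Big[\sum_{a:\,\tau_{va}<\zeta}\big(e^{-\theta_1(\tau_{va}-t)}+e^{-\theta_1\sigma_{v,a}}\big)\ \Big|\ \F_{\tau_v}\Big]\le C .
\end{equation}
The rest of the proof uses only that \eqref{eq:tail} holds for some $\theta_1\in(0,\theta_0)$.

Put $K=\lceil e^{t/20}\rceil$ and $A=t/(80\Lambda)$, and split the sum into three parts.

The terms with $\hat\tau_{va}-t>A$ contribute at most $Ce^{-(\theta_0-\theta_1)A}$, by \eqref{eq:tail}.

Next take the terms with $\hat\tau_{va}-t\le A$ and $a>K$. By \eqref{eq:rates}, the real and the ideal degree of $v$ are each dominated by a Yule process of rate $\Lambda$, whose second moment at time $A$ is at most $2e^{2\Lambda A}$. These terms therefore contribute at most $4e^{2\Lambda A}/K\le4e^{-t/40}$.

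At most $K$ terms remain. If one of them is present, consider the first point of $\Pi_v$ that is accepted by exactly one of the two rules. It occurs by age $A$, before $\zeta$, and while the two degrees have a common value $k\le K$. By \eqref{eq:zeta}, such points arrive at rate at most $CK^5e^{-t/3}$. So these terms contribute at most $CAK^6e^{-t/3}\le Cte^{-t/30}$.
\end{proof}

\begin{lemma}\label{lem:A}
Put $A_r(\theta)=\E\sum_{|v|=r}\one\{\tau_v<\zeta\}e^{-\theta\tau_v}$. For $\theta>1$ these numbers are finite, and $A_r(\theta)\le(m(\theta)+o(1))^r$ as $r\to\infty$.
\end{lemma}

\begin{proof}
If $\tau_v<\zeta$, then $e^{-\tau_v}\le B/n(\tau_v)$. This gives finiteness. As $n(\tau_v)\ge|v|$, it also gives $e^{-c\tau_v}\le(B/|v|)^c$. Treating non-faulty and faulty children separately and using Lemma~\ref{lem:fault}, we get $A_{r+1}(\theta)\le(m(\theta)+Cr^{-c})A_r(\theta)$ for $r\ge1$.
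\end{proof}

\section{The case $\theta_*>1$}\label{sec:brw}

In this section $\theta=\theta_*>1$, and
\[
g_\ell=\gamma\ell+\frac3{2\theta}\log(\ell+1).
\]
Note that $g_h\le g_j+g_{h-j}$ for $0\le j\le h$.

We use the following results of A\"id\'ekon \cite[Theorem 1.1 and Section 3.1]{Aid}. Take a supercritical non-lattice branching random walk with displacements $(V_a)$, possibly infinitely many, such that
\[
\E\sum e^{-V_a}=1,\qquad\E\sum V_ae^{-V_a}=0,\qquad\E\sum V_a^2e^{-V_a}<\infty .
\]
Assume also that $\E[X\log_+^2X]$ and $\E[\tilde X\log_+\tilde X]$ are finite, where $X=\sum e^{-V_a}$ and $\tilde X=\sum(V_a)_+e^{-V_a}$. Then the minimum in generation $\ell$ is at least $\frac32\log\ell+s$ with probability tending to $\E\exp(-C^*e^sD_\infty)$. Here $C^*>0$ is a constant, and $D_\infty$, the limit of the derivative martingale, is positive on survival. Furthermore, for all $\ell\geq1$ and $s\ge0$, the minimum is at most $\frac32\log\ell-s$ with probability at most $C(1+s)e^{-s}$.

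We take $V_a=\theta(\sigma_a-\gamma)$. The two equalities hold because $\theta$ is an interior maximizer in \eqref{eq:gamma}. Since $\lim\lambda_k/k\le1$, we have $\|e^{-\vartheta\sigma_a}\|_2\le a^{-\vartheta+o(1)}$. So $\sum_ae^{-\vartheta\sigma_a}\in L^2$ for every $\vartheta>1$, which implies the moment conditions. Write $Z_v\in(0,\infty)$ for $C^*D_\infty$ in the ideal tree below $v$. Then, for all real $s$,
\begin{align}
\lim_{\ell\to\infty}\Pr[M_v(\ell)\ge g_\ell+s]&=\E\exp(-e^{\theta s}Z_v),\label{eq:aid}\\
\sup_{\ell\ge0}\Pr[M_v(\ell)<g_\ell+s]&\le C_{\theta'}e^{\theta's}\qquad(0<\theta'<\theta).\label{eq:aidtail}
\end{align}
Apply Lemma~\ref{lem:fault} with $\theta_0=(1+\theta)/2$. Decrease its constant $c$ so that $c\le\theta-\theta_0$, and fix $\theta'=\theta-c$.

The real birth times depend on all the Poisson processes, so we need \eqref{eq:aid} jointly with arbitrary other random variables.

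\begin{lemma}\label{lem:stable}
Let $U$ be a finite set of labels of depth $r\geq1$, and let $(s_u)_{u\in U}$ be real random variables, measurable with respect to the Poisson processes. Then
\[
\lim_{\ell\to\infty}\Pr[M_u(\ell)\ge g_\ell+s_u\text{ for all }u\in U]=\E\exp\Big(-\sum_{u\in U}e^{\theta s_u}Z_u\Big).
\]
\end{lemma}

\begin{proof}
First let the $s_u$ be constants. For $j\ge1$, condition on $\mathscr G_j=\sigma(\Pi_v:|v|<r+j)$. The conditional probability is a product over $u\in U$ and over the descendants $z$ of $u$ at depth $r+j$. By \eqref{eq:aidtail}, the factor for $z$ differs from $1$ by at most $Ce^{-\theta'S_{u,z}}$, and these bounds are almost surely summable. By \eqref{eq:aid}, the product therefore converges to
\[
\E\Big[\exp\Big(-\sum_{u\in U}e^{\theta s_u}\sum_ze^{\theta(\gamma j-S_{u,z})}Z_z\Big)\ \Big|\ \mathscr G_j\Big].
\]
The inner sum equals $Z_u$, by the usual branching identity for the derivative martingale. (Fatou's lemma shows that it is at most $Z_u$. The case $U=\{u\}$, compared with \eqref{eq:aid}, shows that it has the same law.)

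Hence the asserted limit remains valid when both sides are restricted to an event in $\bigcup_j\mathscr G_j$, and by approximation when they are restricted to any event. This proves the lemma when the $s_u$ take countably many values. The general case follows by rounding up and down.
\end{proof}

Let $T_h=\min_{|z|=h}\tau_z$, and let $T_h'\ge T_h$ be the first time at which the diameter is at least $2h$. For a set $U$ of labels of depth $r\le h$, put
\[
T_h^U=\min_{u\in U}\big(\tau_u+M_u(h-r)\big).
\]

\begin{lemma}\label{lem:approx}
For every $s$ and $\eps>0$, there are $r\ge1$ and a finite nonempty set $U$ of labels of depth $r$ such that, for all $h\ge r$,
\[
\Pr\big[T_h\wedge(g_h+s)\ne T_h^U\wedge(g_h+s)\big]\le\eps .
\]
\end{lemma}

\begin{proof}
Choose $B$ with $\Pr[\zeta<\infty]\le\eps/3$. Let $j\le h$. By \eqref{eq:aidtail} and Lemmas~\ref{lem:fault} and~\ref{lem:A}, the probability that some $x\in\mathcal E$ of depth $j$ has $\hat\tau_x+M_x(h-j)<g_h+s$ is at most
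\[
Ce^{\theta'(s+g_j)}\,\E\sum_{x\in\mathcal E,\,|x|=j}e^{-\theta'\hat\tau_x}
\le Ce^{\theta'(s+g_j)}A_{j-1}(\theta)\le C_se^{-c\gamma j/2}.
\]
Here we used $m(\theta)=e^{-\theta\gamma}$. Choose $r$ so that the sum over $j>r$ is at most $\eps/3$. Outside these events, Lemma~\ref{lem:path} gives the desired equality with $U$ the set of all labels of depth $r$. Passing to a finite subset $U$ changes the truncated minimum with probability at most
\[
Ce^{\theta'(s+g_r)}\,\E\sum_{|u|=r,\,u\notin U}\one\{\tau_u<\zeta\}e^{-\theta'\tau_u}.
\]
As $A_r(\theta')<\infty$, this is at most $\eps/3$ for a suitable $U$.
\end{proof}

\begin{lemma}\label{lem:tight}
The sequence $(T_h'-g_h)_+$ is tight.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $B$ with $\Pr[\zeta<\infty]\le\eps$. By \eqref{eq:aid}, choose $s$ with $\Pr[M(h)\ge g_h+s]\le\eps$ for large $h$. Let $u=0a$ be the $a$-th child of the root.

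Suppose that $\zeta=\infty$, and that some $z$, $h$ generations below $u$, has $S_{u,z}<g_h+s$. Then $\tau_z<\tau_u+g_h+s$, unless the path from $u$ to $z$ contains a faulty vertex after $u$. In that case let $x$ be the first one, let $v$ be its parent, and put $j=|x|-|u|$. There is no fault after $u$ up to and including $v$, so $\tau_v=\tau_u+S_{u,v}$. Also
\[
\hat\tau_x-\tau_u+M_x(h-j)<g_h+s .
\]
The absence of faults up to $v$ is an $\F_{\tau_v}$-measurable event. By \eqref{eq:aidtail} and Lemma~\ref{lem:fault}, the probability that such an $x\in\mathcal E$ exists is at most
\begin{multline*}
C\sum_{j\ge1}e^{\theta'(s+g_j)}\,\E\Big[\one\{\tau_u<\zeta\}e^{-c\tau_u}\sum_{v}e^{-(\theta'+c)S_{u,v}}\Big]\\
\le C(B/a)^c\sum_{j\ge1}e^{\theta'(s+g_j)}m(\theta)^{j-1},
\end{multline*}
where $v$ runs over the labels $j-1$ generations below $u$. The last series converges, so the bound is at most $\eps$ for all large $a$.

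Apply this to two consecutive children $u,u'$ of the root. For large $h$, with probability at least $1-5\eps$, both have descendants $h$ generations below them by time $\tau_{u'}+g_h+s$. On this event $T_h'-g_h\le\tau_{u'}+s$, and $\tau_{u'}$ does not depend on $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
For a finite set $U$ of depth $r$, Lemma~\ref{lem:stable} gives
\[
\lim_{h\to\infty}\Pr[T_h^U+\log W\ge g_h+s]=\E\exp(-e^{\theta s}Z^U),
\]
where $Z^U=W^{-\theta}\sum_{u\in U}e^{\theta(\gamma r-\tau_u)}Z_u$. Together with Lemmas~\ref{lem:approx} and~\ref{lem:tight}, this shows that $T_h-g_h$ and $T_h'-g_h$ are tight.

Taking $s$ large in Lemma~\ref{lem:approx}, we now find finite sets $U_i$ such that $\limsup_h\Pr[T_h\ne T_h^{U_i}]\to0$ as $i\to\infty$. Along a subsequence, $Z^{U_i}$ converges in law in $[0,\infty]$ to some $Z$. Therefore
\[
\lim_{h\to\infty}\Pr[T_h+\log W\ge g_h+s]=\E\exp(-e^{\theta s}Z)\qquad\text{for all }s .
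\]
Tightness forces $0<Z<\infty$ almost surely. The limit law is continuous, so the convergence is uniform in $s$.

We have $H_n<h$ if and only if $T_h>t_n$. Use \eqref{eq:clock} and take $s=\log n-g_h$, for which $e^{\theta s}=n^\theta m(\theta)^h(h+1)^{-3/2}$. This shows that the difference in the theorem tends to $0$ whenever $n,h\to\infty$. For bounded $h$, both of its terms tend to $0$.

Finally, $\diam(P_n)\ge2h$ if and only if $T_h'\le t_n$, and $g_{\lfloor b_n\rfloor}=\log n+O(1)$. The two tightness statements follow.
\end{proof}

\section{The max-choice tree}\label{sec:max}

Here $w(k)=k/2$, $\omega_n=n$ and $G(y)=y^d$. So $y_\infty$ is the smallest positive solution of $2y=1+y^d$. For $d\ge3$ we have $y_\infty=1-x_*/2$ and $\rho=1-x_*$.

\begin{lemma}\label{lem:phase}
If $d\in\{2,3\}$, then $\theta_*>1$. If $d\ge4$, then $\theta_*=1$, $y_\infty<0.55$ and $\lambda_k\le k/3$ for all $k$. In the latter case there is also a $\vartheta\in(1/2,1)$ with $m(\vartheta)<\rho^\vartheta$.
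\end{lemma}

\begin{proof}
For $d=2$ we have $\rho=1$, and so $\theta_*>1$. Let $d\ge3$ and put $\mu=-m'(1)/\rho$. The derivative of $-\theta^{-1}\log m(\theta)$ at $1$ is $\mu-\log(1/\rho)$. By log-convexity, $\theta_*>1$ exactly when this is positive. Differentiating \eqref{eq:gamma} gives
\[
-m'(1)=\sum_{k\ge1}p_k\nu_k,\qquad\text{where}\quad\nu_k=\sum_{a\ge k}\prod_{j=k}^a\frac{\lambda_j}{1+\lambda_j}\quad\text{and}\quad\nu_1=\rho .
\]
The number $\nu_k$ increases with each $\lambda_j$. If $\lambda_j=bj$ for all $j\ge k$, with $b<1$, then $\nu_k=\int_0^\infty e^{-t}bke^{bt}\,dt=kb/(1-b)$. Also $\sum_{k\ge2}kp_k=\rho+q_2$. Hence
\begin{equation}\label{eq:mu}
p_1+\frac b{1-b}\Big(1+\frac{q_2}\rho\Big)
\end{equation}
is a lower bound for $\mu$ if $\lambda_j\ge bj$ for all $j\ge2$, and an upper bound if $\lambda_j\le bj$ for all $j\ge2$.

Let $d=3$. Then $\rho=\sqrt5-2$, and $2y_1+y_1^3=1$ gives $y_1>0.45$. So $p_1>0.9$ and $q_2=y_1^3>0.091$, and $\lambda_j\ge\frac32y_1^2j>0.3j$ for $j\ge2$. By \eqref{eq:mu}, $\mu>0.9+\frac37\cdot1.38>1.49$, whereas $\log(1/\rho)<1.45$.

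Let $d\ge4$. At $y=0.55$ we have $2y>1+y^d$, so $y_\infty<0.55$ and $\rho<0.55^4<e^{-2}$. Moreover $\lambda_j/j\le\frac d2\,0.55^{d-1}<\frac13$, so $m$ is finite on $(1/3,\infty)$. Since $q_2\le\rho$, \eqref{eq:mu} gives $\mu\le2<\log(1/\rho)$. The derivative at $1$ is thus negative, and any $\vartheta$ slightly smaller than $1$ will do.
\end{proof}

This proves part (1) of Theorem~\ref{thm:max}. From now on $d\ge4$, so $\rho=e^{-\gamma}$. We fix $\vartheta$ as in the lemma and put $\eta=m(\vartheta)^{1/\vartheta}/\rho<1$. Let $I_v(\ell)=e^{-M_v(\ell)}$. Then $I_v(\ell+1)$ is the largest of the numbers $e^{-\sigma_{v,a}}I_{va}(\ell)$, $a\geq1$. Let $I_v'(\ell+1)$ be the sum of the remaining ones.

\begin{lemma}\label{lem:single}
We have $\E I'(\ell)\le C(\eta\rho)^\ell$, and $\rho^{-\ell}\E I(\ell)$ converges to a limit $c_\infty>0$.
\end{lemma}

\begin{proof}
For nonnegative numbers $z_a$, we have $\sum z_a-\max z_a\le\sum_{a\ne a'}\sqrt{z_az_{a'}}$. Since $\lambda_k\le k/3$, we have $\|e^{-\sigma_a/2}\|_2=O(a^{-3/2})$. By independence, Jensen's inequality and \eqref{eq:first},
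\[
\E I'(\ell+1)\le\E\Big[\Big(\sum_ae^{-\sigma_a/2}\Big)^2\Big]\big(\E I(\ell)^{1/2}\big)^2
\le C\big(\E I(\ell)^\vartheta\big)^{1/\vartheta}\le C(\eta\rho)^\ell .
\]
Put $c_\ell=\rho^{-\ell}\E I(\ell)$. Since $\E I(\ell+1)+\E I'(\ell+1)=\rho\,\E I(\ell)$, we get $0\le c_\ell-c_{\ell+1}\le C\eta^\ell$. So $c_\ell$ converges, and if its limit were $0$ we would have $c_\ell\le C\eta^\ell$.

To exclude this, apply Lemma~\ref{lem:tilt} with $\eps<\log(1/\eta)$. Declare $z$ an offspring of $v$ if $z$ lies $L$ generations below $v$, all birth orders on the path are at most $K$, and $S_{v,z}<t$. This defines a Galton--Watson process with bounded offspring number and mean greater than $\beta$. Thin it to have mean $\beta<1$. Generation $R$ then has mean size $\beta^R$ and second moment $O(\beta^R)$, so it is nonempty with probability at least $c\beta^R$. Consequently
\[
\E I(RL)\ge c\,e^{-Rt}\beta^R=c\,\rho^{RL}e^{-\eps RL},
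\]
which is incompatible with $c_\ell\le C\eta^\ell$.
\end{proof}

The degrees of two distinct vertices of $P_n$ sum to at most $n+1$, and $x_*>0.9$. So the theorem of \cite{MP} quoted in the introduction implies that a single fixed vertex, the \emph{hub}, has degree $(x_*+o(1))n$. Fix a label $o$, and let $\Omega_o$ be the event that $o$ is the hub.

\begin{lemma}\label{lem:hub}
Let $h=\gamma^{-1}\log n+O(1)$ be a deterministic integer sequence. On $\Omega_o$, outside an event of probability $o(1)$, the vertices of $P_n$ of depth $h$ are exactly the labels $z$ of depth $h$ that descend from some child $oa$ of $o$ and satisfy $\tau_{oa}+S_{oa,z}\le t_n$.
\end{lemma}

\begin{proof}
On $\Omega_o$, for large $n$ and all $v\ne o$, we have $F_n(\deg v)\le1-\deg(o)/(2n)<0.55$. By \eqref{eq:rates}, $\lambda_{n,\deg v}\le\deg(v)/3$. Add to \eqref{eq:zeta} the condition that this last inequality holds for all $v\ne o$ whenever $t\ge B$. Then $\Pr[\Omega_o\cap\{\zeta<\infty\}]\to0$ as $B\to\infty$. Since $\zeta$ has only decreased, Lemma~\ref{lem:A} remains true.

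For $v\ne o$, given $\F_{\tau_v}$, the expected number of children that $v$ has by age $s$ and before $\zeta$ is now at most $e^{\Lambda B+s/3}$. So \eqref{eq:tail} holds with $\theta_1=1/2$, and Lemma~\ref{lem:fault} holds for these $v$ with $\theta_0=1$.

Let $\mathcal X$ consist of the two initial vertices, with $\hat\tau=0$, and of the elements of $\mathcal E$ whose parent is not $o$. Since $m(1+c)<\rho$,
\begin{equation}\label{eq:sum}
\E\sum_{x\in\mathcal X}\rho^{-|x|}e^{-\hat\tau_x}\le C+C\sum_{r\ge0}\rho^{-r}A_r(1+c)<\infty .
\end{equation}
Fix $s$. For each label $x$ with $|x|\le h$, consider
\[
\Pr\big[x\in\mathcal X,\ \hat\tau_x+M_x(h-|x|)<\gamma h+s\big].
\]
By \eqref{eq:first} with $\theta=1$, this is at most $e^s$ times the contribution of $x$ to \eqref{eq:sum}. By \eqref{eq:first} with $\theta=\vartheta$, it tends to $0$ as $h\to\infty$. Dominated convergence shows that, with probability tending to $1$, none of these events occurs.

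Suppose that none occurs and that $\zeta=\infty$. Lemma~\ref{lem:path}, with $u$ an initial vertex, shows that every vertex of depth $h$ born before $\gamma h+s$ descends from $o$. With $u=oa$, it shows that $\tau_z=\tau_{oa}+S_{oa,z}$ for $|z|=h$ as soon as either side is less than $\gamma h+s$. Since $t_n-\gamma h$ is tight, letting $s,B\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(2)]
We work on $\Omega_o$, and at the end we sum over the countably many labels $o$. Let $\ell=\gamma^{-1}\log n+O(1)$. By Lemma~\ref{lem:hub}, with probability tending to $1$, the branches of $P_n$ that reach distance $\ell+1$ below $o$ are those through the children $oa$ with $e^{t_n-\tau_{oa}}I_{oa}(\ell)\ge1$. Almost surely on $\Omega_o$,
\begin{equation}\label{eq:times}
e^{t_n-\tau_{oa}}=(1+o(1))\,x_*n/a\qquad\text{as }a,n\to\infty .
\end{equation}

Let $y$ be deterministic and of order $n$. The events $\{a\le yI_{oa}(\ell)\}$, $a\ge1$, are independent. Each has probability at most
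\[
\E\min(1,yI(\ell))\le y^\vartheta m(\vartheta)^\ell=o(1).
\]
By this bound and Lemma~\ref{lem:single}, their probabilities sum to
\[
\E\lfloor yI(\ell)\rfloor=c_\infty y\rho^\ell+o(1).
\]
For each $a$ these events are nested in $\ell$, so Poisson approximation applies jointly to any bounded number of consecutive values of $\ell$. Deleting finitely many indices $a$ changes the counts with probability $o(1)$. The counts are therefore asymptotically independent of any event that depends on finitely many $\Pi_v$, and hence, by approximation, of $\Omega_o$.

By \eqref{eq:times}, with probability tending to $1$ the true counts lie between those for $y=(1\pm\eps)x_*n$. Put $\kappa=c_\infty x_*/\rho$ and let $\eps\to0$. Jointly for $j$ in any bounded window around $\gamma^{-1}\log n$, the numbers of branches reaching distance $j$ below $o$ are within $o(1)$, in total variation, of the variables
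\[
\#\{i:\Gamma_i\le\kappa n\rho^j\},
\]
where $(\Gamma_i)$ is a unit Poisson process. Let $h_1\ge h_2$ be the heights, measured from $o$, of the two tallest branches. It follows that $(h_1,h_2)$ is within $o(1)$, in total variation, of
\[
\big(\lfloor\gamma^{-1}\log(\kappa n/\Gamma_1)\rfloor,\ \lfloor\gamma^{-1}\log(\kappa n/\Gamma_2)\rfloor\big).
\]
By Lemma~\ref{lem:hub}, $H_n=|o|+h_1$ with probability tending to $1$. This proves the statement about the height.

Clearly $\diam(P_n)\ge h_1+h_2=2H_n-O_{\Pr}(1)$. So both ends of a longest path have depth $\gamma^{-1}\log n+O_{\Pr}(1)$, and its vertex $z$ of least depth has $|z|=O_{\Pr}(1)$. By Lemma~\ref{lem:hub}, with probability tending to $1$ both ends descend from $o$. If $z=o$, the path has length at most $h_1+h_2$.

It remains to exclude that $z$ lies $j\geq0$ generations below some $oa$, for a fixed $j$, and has descendants $\ell=\gamma^{-1}\log n+O(1)$ generations below it through two different children. By Lemma~\ref{lem:hub} and \eqref{eq:times}, outside an event of probability $o(1)$ this would force
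\[
a\le2x_*n\,e^{-S_{oa,z}}I_z'(\ell).
\]
By Lemma~\ref{lem:single}, the expected number of such pairs $(a,z)$ is at most $2x_*n\rho^j\,\E I'(\ell)=O(\eta^\ell)$, which tends to $0$. Hence $\diam(P_n)=h_1+h_2$ with probability tending to $1$.
\end{proof}

\end{document}
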